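# A short proof of Krylov's ersatz existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved that the cut-off equation $\partial_tv+\max(H[v],P[v]-K)=0$ has a solution with bounded $\partial_t v$ and locally bounded $D^2v$, although $H$ is not convex and is only measurable in $(t,x)$. We give a short proof, in cylinders and in the whole space, which neither discretizes the equation nor smooths $H$. The solution is found by minimizing over solutions of convex equations. Its derivatives are bounded by applying the maximum principle to two explicit integrals.

## 1. The theorem and what is new

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices, with $a:X=\operatorname{tr}(aX)$ and $|X|^2=X:X$. Let $\mathbb S_\delta$ consist of those with eigenvalues in $[\delta,\delta^{-1}]$. The parabolic boundary of $Q=(t_0,t_1)\times U$ is
$$\partial'Q=(\{t_1\}\times\bar U)\cup([t_0,t_1]\times\partial U).$$
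Write $\Omega_T=(0,T)\times\Omega$ and $C_r(t,x)=(t,t+r^2)\times B_r(x)$. Relations involving derivatives hold almost everywhere.

Fix $\delta\in(0,1)$ and $K_0,\bar H,K\ge0$. The function $H(z,X,t,x)$, where $z\in\mathbb R^{d+1}$ and $X\in\mathbb S$, satisfies:

- **(H1)** $H$ is measurable in $(t,x)$ and Lipschitz in $X$, and $H_X\in\mathbb S_\delta$ wherever this derivative exists.
- **(H2)** $|H(z,0,t,x)|\le\bar H+K_0|z|$.
- **(H3)** $|H(z,X,t,x)-H(z',X,t,x)|\le\omega(|z-z'|)$, where $\omega$ is continuous and increasing and $\omega(0)=0$.

Let
$$P(X)=\max_{a\in A}a:X,\qquad\text{where $A$ is compact and }\ \mathbb S_{\delta/2}\subset A\subset\mathbb S_\nu\ \text{ for some }\nu>0 .$$
Krylov's operator in [10] has $A=\{\sum_k a_kl_kl_k^*:\hat\delta/2\le a_k\le2/\hat\delta\}$. There the number $\hat\delta$ and the integer vectors $l_k$, which include the coordinate vectors, are chosen in terms of $d,\delta$ so that $A\supset\mathbb S_{\delta/4}$. His operator is therefore of the above form, with $\nu=\nu(d,\delta)$.

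Consider the problem
$$\partial_tv+\max\big(H(v,Dv,D^2v,t,x),\,P(D^2v)-K\big)=0\ \text{ in }\Omega_T,\qquad v=g\ \text{ on }\partial'\Omega_T, \tag{1}$$
and set $M=\bar H+K+\|g\|_{W^{1,2}_\infty(\Omega_T)}$.

**Theorem.** (a) *Let $\Omega$ be a bounded open set with $C^2$ boundary, let $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$, and let $g\in W^{1,2}_\infty(\Omega_T)\cap C(\bar\Omega_T)$. Then (1) has a solution $v\in C(\bar\Omega_T)\cap W^{1,2}_{\infty,\rm loc}(\Omega_T)$ such that*
$$|v|+|Dv|+|\partial_tv|\le NM,\qquad \rho^\varepsilon|D^2v|\le N_\varepsilon M\quad(0<\varepsilon\le1), \tag{2}$$
$$\|v\|_{W^{1,2}_p(\Omega_T)}\le N_p\big(\bar H+K+\|g\|_{W^{1,2}_p(\Omega_T)}\big)\quad(d+1<p<\infty), \tag{3}$$
$$\|v\|_{C^{\alpha/2,\alpha}(\Omega_T)}\le N\big(\bar H+\|g\|_{C^{\alpha/2,\alpha}(\Omega_T)}\big). \tag{4}$$

(b) *Let $\Omega=\mathbb R^d$ and $g=g(x)\in W^2_\infty(\mathbb R^d)$. Then (1) has a solution $v\in C(\bar\Omega_T)\cap W^{1,2}_\infty(\Omega_T)$ satisfying (4) and*
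$$|v|+|Dv|+|D^2v|+|\partial_tv|\le NM .$$

*Here $\alpha\in(0,1)$ depends only on $d,\nu$. The other constants depend only on $d,\delta,\nu,K_0,T,\Omega$ and their subscripts. In particular, they do not depend on $\omega$.*

**Previous results.** For Krylov's $P$, $K>0$ and $\varepsilon=1$, parts (a) and (b) are Theorems 2.1 and 2.2 of [10]. (The convergence result as $K\to\infty$ in [10] is deduced there from the statement of (a).) Earlier versions, in which $P$ also depends on $v$ and $Dv$, are due to Krylov [9] in the elliptic case and to Dong and Krylov [1] in the parabolic case.

All proofs of the theorem known to me use finite differences. The proof in [10] first smooths $H$ and rewrites it through pure derivatives along lattice vectors, using a representation theorem from [9]. It then analyzes a difference scheme by discrete barriers, a discrete Bernstein estimate from [1], discrete interpolation and an equicontinuity estimate.

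Krylov later proved $W^{1,2}_p$ solvability for more general convex $P$ and $L_p$ data [11]; see also the monograph [12]. Figalli and Shahgholian [3] proved interior bounds on $\partial_t v$ and $D^2v$ for Sobolev functions that solve a convex equation outside a set where these derivatives are bounded. They use a BMO-type estimate and a dyadic iteration, and treat neither existence nor the boundary. None of these results is used below.

**What is new.** The contribution is the proof. Two short arguments replace the smoothing, the representation theorem and the whole discrete analysis.

1. Lemma 2 constructs a Sobolev solution by one minimization.
2. Proposition 4 bounds $\partial_tv$ and $D^2v$ directly for that solution.

The proof also improves the weight $\rho$ in [10] to $\rho^\varepsilon$, and it allows any $P$ as above, for example Pucci's operator.

**Borrowed ideas.** The structural observation (6) below is Krylov's. Lemma 2 uses one step of policy improvement in the sense of Howard [6] and Hoffman and Karp [5]. Proposition 4 uses doubling of variables, Korevaar's concavity function [7], and the usual cut-off proof of the local maximum principle [4, Theorem 9.20].

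## 2. Preliminaries

We quote three results about linear or convex equations. The proof in [10] also relies on all three.

**(T1) The Aleksandrov–Krylov estimate** [8, 13]. Let $Q=(t_0,t_1)\times U$, where $U$ lies in a ball of radius $r$, and let $u\in W^{1,2}_{d+1}(Q)\cap C(\bar Q)$. Suppose that at almost every point $\partial_tu+a:D^2u\ge-f$ for some $a\in\mathbb S_\mu$. Then
$$\sup_Qu\le\sup_{\partial'Q}u^++N(d,\mu)\,r^{d/(d+1)}\|f\|_{L_{d+1}(Q)} .$$

Measurability of $a$ is immaterial, since $a$ can be replaced by a measurable maximizer of $a:D^2u$ over $\mathbb S_\mu$. The case $f=0$ is the *maximum principle*. It extends to bounded $u$ when $U=\mathbb R^d$: subtract $\epsilon(|x|^2+2d\mu^{-1}(t_1-t))$ and let $\epsilon\to0$.

**(T2) The Krylov–Safonov estimate** [8, 13]. Let $\Omega$ and $g$ be as in (a) or (b). Let $u\in W^{1,2}_{d+1,\rm loc}(\Omega_T)\cap C(\bar\Omega_T)$ be bounded, equal $g$ on $\partial'\Omega_T$, and satisfy
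$$\partial_tu+a:D^2u+b\cdot Du+cu+f=0$$
with measurable $a\in\mathbb S_\nu$, $|b|,|c|\le K_0$ and $|f|\le\bar H$. Then $u$ satisfies (4). Also, by the maximum principle, $|u|\le e^{K_0T}(T\bar H+\sup|g|)$.

**(T3) Solvability of convex equations** [2, Theorem 1.1]. Let $\Omega$ be bounded with $C^2$ boundary, and let $p>d+1$. Let $f\in L_p(\Omega_T)$, $Y\in L_p(\Omega_T;\mathbb S)$ and $g\in W^{1,2}_p(\Omega_T)$. Then the Bellman equation
$$\partial_tu+P(D^2u-Y)=f\ \text{ in }\Omega_T,\qquad u=g\ \text{ on }\partial'\Omega_T$$
has a unique solution $u\in W^{1,2}_p(\Omega_T)$, and
$$\|u\|_{W^{1,2}_p}\le N(d,\nu,p,T,\Omega)\big(\|f\|_{L_p}+\|Y\|_{L_p}+\|g\|_{W^{1,2}_p}\big).$$

In the notation of [2], take $F=P$, $G=P(X-Y)-P(X)-f$, $\chi=0$ and $\bar G=N|Y|+|f|$. That theorem requires the whole operator to be convex, and it gives no $L_\infty$ bound on $\partial_t u$ or $D^2u$. In [10] it is applied with $Y=0$ to obtain (3). Here it also serves to construct the solution and to bound its gradient.

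Put $q=d+3$. For bounded $\Omega$, let $E$ be the space of functions $u$ with $u,Du\in C(\bar\Omega_T)$, normed by $\sup|(u,Du)|$. We use the standard embedding $W^{1,2}_p(\Omega_T)\subset C(\bar\Omega_T)$ for $p>d+1$, and the compact embedding $W^{1,2}_q(\Omega_T)\subset E$.

**Structure of the equation.** Set
$$\mathcal Pu=\partial_tu+P(D^2u),\qquad G=(H-P+K)^+,\qquad F=\max(H,P-K)=P-K+G .$$
Write $F[v]=F(v,Dv,D^2v,t,x)$, and similarly $G[v]$. Then (1) reads $\mathcal Pv=K-G[v]$. Since $P$ is subadditive, $\mathcal P(u-u')\ge\mathcal Pu-\mathcal Pu'$.

If $a\in\mathbb S_\delta$ and $|Z|\le\delta/2$, then $a+Z\in\mathbb S_{\delta/2}\subset A$. Hence (H1) gives, with $(t,x)$ suppressed,
$$H(z,X)-H(z,X')\le\max_{a\in\mathbb S_\delta}a:(X-X')\le P(X-X')-\tfrac\delta2|X-X'| .$$
Together with (H2) and (H3), this yields
$$F(z,X)-F(z',X')\le P(X-X')+\omega(|z-z'|), \tag{5}$$
$$0\le G(z,X)\le\big(\bar H+K+K_0|z|-\tfrac\delta2|X|\big)^+ . \tag{6}$$
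Thus a solution satisfies $\mathcal Pv\le K$, with equality where its Hessian is large.

To pass to limits we use the following form of a classical fact [8, §3.5].

**Lemma 1.** *Let $Q$ be a bounded cylinder, $\phi\in L_{d+1}(Q)$ and $u_n\in W^{1,2}_{d+1}(Q)\cap C(\bar Q)$. Suppose that $u_n\to0$ uniformly and $\mathcal Pu_n\ge\phi-\epsilon_n$ with constants $\epsilon_n\to0$. Then $\phi\le0$.*

*Proof.* Suppose that $\phi_0=\phi(t_0,x_0)>0$ at an $L_{d+1}$-Lebesgue point of $\phi$. For small $r$ put
$$\psi=c\,(|x-x_0|^2+t-t_0-r^2),$$
where $c>0$ is fixed by $\mathcal P\psi=\phi_0$ and does not depend on $r$. Then $\psi\ge0$ on $\partial'C_r(t_0,x_0)$, and $\mathcal P(u_n-\psi)\ge\phi-\phi_0-\epsilon_n$. Apply (T1) and let $n\to\infty$:
$$cr^2=-\psi(t_0,x_0)\le Nr^{d/(d+1)}\|\phi-\phi_0\|_{L_{d+1}(C_r(t_0,x_0))}=o(r^2).$$
This is false for small $r$. ∎

## 3. Existence in Sobolev spaces

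In this section $\Omega$ and $g$ are as in part (a).

**Lemma 2.** *If $H$ does not depend on $z$, then (1) has a unique solution in $W^{1,2}_q(\Omega_T)$.*

*Proof.* Uniqueness follows from (5) and the maximum principle.

By (6) with $z=0$, there is $R_0>0$ such that $G(X)=0$ for $|X|\ge R_0$. For each measurable $Y:\Omega_T\to\mathbb S$ with $|Y|\le R_0$, use (T3) to solve
$$\partial_tu_Y+P(D^2u_Y-Y)+F(Y)=0,\qquad u_Y=g\ \text{ on }\partial'\Omega_T . \tag{7}$$
The functions $u_Y$ form a bounded set in $W^{1,2}_q$. By (5), each satisfies $\partial_tu_Y+F[u_Y]\le0$.

Choose a minimizing sequence $u_n=u_{Y_n}$ for $\int_{\Omega_T}u_Y$. A subsequence converges uniformly, and weakly in $W^{1,2}_q$, to a function $u$ equal to $g$ on $\partial'\Omega_T$. Put $\phi=\partial_tu+F[u]$. By (5), $\mathcal P(u-u_n)\ge\phi$. Hence $\phi\le0$ by Lemma 1.

Now take
$$Y=\theta D^2u,\qquad\theta=\frac{R_0}{\max(R_0,|D^2u|)} .$$
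By homogeneity, $P(D^2u-Y)+P(Y)=P(D^2u)$. Also $G(Y)=G(D^2u)$, because both sides vanish where $\theta<1$. Therefore
$$\partial_tu+P(D^2u-Y)+F(Y)=\phi . \tag{8}$$
Subtracting (8) from (7) gives $\mathcal P(u_Y-u)\ge-\phi\ge0$, so $u_Y\le u$. But $\int u_Y\ge\int u$ by the choice of $u$. Hence $u_Y=u$, and (7) and (8) give $\phi=0$. ∎

**Lemma 3.** *For general $H$, problem (1) has a solution in $W^{1,2}_q(\Omega_T)$. Every such solution satisfies (3), (4), $\|v\|_E\le NM$, and*
$$|v|\le e^{K_0T}(T\bar H+\sup|g|). \tag{9}$$

*Proof. Estimates.* By (5), $F(z,X)-F(z,0)$ lies between $-P(-X)$ and $P(X)$, so it equals $a:X$ for some $a\in\mathbb S_\nu$. Since $K\ge0$,
$$|F(z,0)|\le|H(z,0)|\le\bar H+K_0|z| .$$
Thus $v$ solves a linear equation of the kind in (T2), which gives (4) and (9).

By (6),
$$|\mathcal Pv|\le\bar H+K+K_0(|v|+|Dv|). \tag{10}$$
The right side is bounded because $v\in E$. So (T3) with $Y=0$ shows, for every $p>d+1$, that $v\in W^{1,2}_p$ and
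$$\|v\|_{W^{1,2}_p}\le N_p\big(\bar H+K+\|g\|_{W^{1,2}_p}+\|v\|_{L_p}+\|Dv\|_{L_p}\big).$$
Absorb the last term using $\|Dv\|_{L_p}\le\epsilon\|D^2v\|_{L_p}+N_{p,\epsilon}\|v\|_{L_p}$. Bound $\|v\|_{L_p}$ by (9) and $\sup|g|\le N_p\|g\|_{W^{1,2}_p}$. This proves (3). Taking $p=q$ gives $\|v\|_E\le NM$.

*Existence.* For $w\in E$, let $\Phi w$ be the solution given by Lemma 2 for the operator $H(w(t,x),Dw(t,x),X,t,x)$. This operator satisfies (H2) with $\bar H+K_0\|w\|_E$ in place of $\bar H$. By (3), $\Phi$ therefore maps bounded subsets of $E$ to precompact ones.

By (5) and the maximum principle,
$$|\Phi w-\Phi w'|\le T\omega(\|w-w'\|_E).$$
Together with precompactness, this shows that $\Phi:E\to E$ is continuous.

If $w=\sigma\Phi w$ with $\sigma\in[0,1]$, then $\Phi w$ solves (1) for the operator $H(\sigma z,X,t,x)$. That operator satisfies (H1)–(H3) with the same constants, so $\|w\|_E\le NM$. The Leray–Schauder theorem [4, Theorem 11.3] now gives a fixed point of $\Phi$. ∎

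## 4. Bounded derivatives

The next result does not involve $H$, and its proof uses only (T1).

**Proposition 4.** *Let $\Omega$ and $g$ be as in (a) or (b), and let $p>d+1$. Let $v\in C(\bar\Omega_T)$ be of class $W^{1,2}_p$ on bounded subsets of $\Omega_T$, with $v$ and $Dv$ bounded and $v=g$ on $\partial'\Omega_T$. Put $f=K-\mathcal Pv$. Suppose that, for a constant $R$,*
$$f\ge0,\qquad f+|\partial_tv|+|D^2v|\le R\ \text{ on }\{f>0\}, \tag{11}$$
$$|\partial_tg|,\ |D^2g|,\ |\mathcal Pv-\mathcal Pg|\le R\ \text{ in }\Omega_T. \tag{12}$$
*Then $|\partial_tv|\le2R$. Moreover, for almost every $(t,x)$ and every $r$ with $B_{2r}(x)\subset\Omega$,*
$$|D^2v(t,x)|\le N(d,\nu,p)\Big(K+R+r^{-(d+2)/p}\|D^2v\|_{L_p((0,T)\times B_{2r}(x))}\Big). \tag{13}$$

*Proof.* Choose $a=a(t,x)\in A$ with $a:D^2v=P(D^2v)$ at $(t,x)$. For all $(t,x)$ and $(s,y)$ outside one null set,
$$\begin{aligned}\partial_tv(t,x)+a(t,x):D^2v(t,x)&=K-f(t,x),\\ \partial_tv(s,y)+a(t,x):D^2v(s,y)&\le K .\end{aligned} \tag{14}$$

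In Steps 1 and 2 we form a difference $w$ of values of $v$ depending on a parameter, and integrate over that parameter:
$$W=\tfrac12\int(w^+)^2,\qquad m=\int w^+ .$$
In each case (14) will make $W$ a subsolution up to an error $-mf$. By (11), that error can be absorbed into the coefficients of the operator.

Since $w$ and $Dw$ are bounded, the Sobolev chain rule gives
$$D^2\tfrac12(w^+)^2=w^+D^2w+Dw^+\otimes Dw^+ .$$
With Fubini's theorem, this shows that $W$ is of class $W^{1,2}_p$ on bounded sets and justifies the differentiations below. Clearly $W$ is also bounded and continuous.

**Step 1: the time derivative.** By (12) and the maximum principle, $|v-g|\le R(T-t)$. Hence $|v(t,x)-v(T,x)|\le2R(T-t)$. It follows that
$$w(t,x,s)=v(t,x)-v(s,x)-2R|t-s|$$
is nonpositive when $t=T$ or $s=T$. It is also nonpositive when $x\in\partial\Omega$, and it vanishes when $s=t$.

Fix $\sigma=\pm1$. Let $I=(t,T)$ if $\sigma=1$, and $I=(0,t)$ if $\sigma=-1$. Define $W$ and $m$ by integrating over $s\in I$. Then $W=0$ on $\partial'\Omega_T$. Since $w$ vanishes at the moving endpoint $s=t$,
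$$\partial_tW=\int_Iw^+\partial_tw\,ds=m\,(\partial_tv+2R\sigma). \tag{15}$$

By (14), $\partial_tw+\partial_sw+a:D^2w\ge-f(t,x)$. Multiply by $w^+$ and integrate:
$$\partial_tW+a:D^2W\ge-mf-\tfrac12\int_I\partial_s(w^+)^2\,ds\ge-mf .$$
The last inequality holds because $w^+=0$ at the right endpoint of $I$.

On $\{f>0\}$, (15) and (11) give $\sigma\partial_tW\ge m(2R-|\partial_tv|)\ge2mf$. Hence
$$\big(1+\tfrac\sigma2\mathbf 1_{\{f>0\}}\big)\partial_tW+a:D^2W\ge0\quad\text{in }\Omega_T .$$
Divide by the first coefficient, which lies in $[\frac12,\frac32]$. The maximum principle gives $W=0$. Using both signs $\sigma$, we obtain $w\le0$ for all $t,s,x$. Thus $|\partial_tv|\le2R$.

**Step 2: a subsolution built from chords.** Fix $t_0\in(0,T)$, a ball $B_{2r}(x_0)\subset\Omega$, a unit vector $e$, and $h\in(0,r)$. On $Q=C_r(t_0,x_0)\cap\{t<T\}$ define, for $\lambda\in[0,1]$,
$$w=v(t,x)-(1-\lambda)v(t,x-\lambda he)-\lambda v\big(t,x+(1-\lambda)he\big)-\tfrac R2\lambda(1-\lambda)h^2 .$$
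This is the height of $u=v+\frac R2(x\cdot e)^2$ above its chord over a segment of length $h$. Define $W$ and $m$ by integrating over $\lambda\in[0,1]$, and put $J=\int_0^1|Dw^+|^2d\lambda$.

Since $|D^2g|\le R$, the function $u(T,\cdot)$ is convex along $e$ in $B_{2r}(x_0)$. So $W=0$ at $t=T$, if $\bar Q$ reaches that time.

By (14), $\partial_tw+a:D^2w\ge-f(t,x)$. Therefore
$$\partial_tW+a:D^2W\ge-mf+\nu J . \tag{16}$$

Next, put $y=x\cdot e$, freeze the other variables, and substitute $s=y-\lambda h$:
$$W=\frac1{2h}\int_{y-h}^{y}\big[(u(y)-\ell_s(y))^+\big]^2ds .$$
Here $\ell_s$ is the affine function that agrees with $u$ at $s$ and $s+h$. The integrand and its first $y$-derivative vanish at both endpoints, so differentiating twice in $y$ produces no boundary terms. Since $\ell_s''=0$, we get
$$D_{ee}W\ge m\,u''(y)=m\,(D_{ee}v+R).$$
By (11), the right side is at least $mf$ on $\{f>0\}$. Adding this to (16) gives
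$$LW\ge\nu J,\qquad L=\partial_t+\big(a+\mathbf 1_{\{f>0\}}\,e\otimes e\big):D^2 . \tag{17}$$
The coefficient matrix of $L$ lies in $\mathbb S_{\nu/2}$.

**Step 3: localization.** Take a smooth $\eta$ with $0\le\eta\le1$, $\eta(t_0,x_0)=1$, $\eta=0$ on $\partial'C_r(t_0,x_0)$, and
$$|D\eta|^2+|D^2\eta|+|\partial_t\eta|\le Nr^{-2}.$$
By Cauchy–Schwarz, $|DW|^2\le2WJ$. So (17) and Young's inequality give
$$L(\eta^4W)\ge\nu\eta^4J-Nr^{-1}\eta^3\sqrt{WJ}-Nr^{-2}\eta^2W\ge-Nr^{-2}\eta^2W .$$
Let $S=\max_{\bar Q}\eta^2\sqrt W$. Since $\eta^4W=0$ on $\partial'Q$, (T1) and Hölder's inequality yield
$$S^2\le Nr^{-(d+2)/(d+1)}S\,\|\sqrt W\|_{L_{d+1}(Q)}\le Nr^{-(d+2)/p}S\,\|\sqrt W\|_{L_p(Q)} .$$

On a segment of length $h$, a function differs from its chord by at most $h$ times the integral of the absolute value of its second derivative. Thus
$$w^+\le h^2\int_{-1}^1|D_{ee}v(t,x+\tau he)|\,d\tau,$$
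and $\sqrt W$ obeys the same bound. By Minkowski's inequality,
$$h^{-2}\sqrt{W(t_0,x_0)}\le h^{-2}S\le N\Gamma,\qquad\Gamma:=r^{-(d+2)/p}\|D^2v\|_{L_p((0,T)\times B_{2r}(x_0))} .$$

The function $v$ is locally of class $W^2_p$ on almost every line parallel to $e$. Hence at almost every $(t_0,x_0)$ it has a second-order Taylor expansion along $e$. At such a point,
$$h^{-2}w\to-\tfrac12\lambda(1-\lambda)(D_{ee}v+R)\quad\text{as }h\to0,$$
uniformly in $\lambda$. It follows that $D_{ee}v(t_0,x_0)\ge-R-N\Gamma$.

Using a countable dense set of directions $e$, we conclude that at almost every point all eigenvalues of $D^2v$ are at least $-R-N\Gamma$. The identity matrix belongs to $A$, so their sum satisfies
$$\Delta v\le P(D^2v)\le K-\partial_tv\le K+2R .$$
This proves (13). ∎

## 5. Proof of the Theorem

Suppose that $v$ solves (1) and $|v|+|Dv|\le NM$. Then $f=K-\mathcal Pv=G[v]\ge0$. By (6), on $\{f>0\}$ we have
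$$f+\tfrac\delta2|D^2v|\le NM,\qquad\text{and hence}\qquad|\partial_tv|=|K-f-P(D^2v)|\le NM .$$
Also $|\mathcal Pv|+|\mathcal Pg|\le NM$ in $\Omega_T$. So (11) and (12) hold with $R=NM$.

**Part (a).** Lemma 3 provides a solution satisfying (3), (4) and $|v|+|Dv|\le NM$. Apply Proposition 4 with $p=(d+2)/\varepsilon$ and $r=\rho(x)/2$. Together with (3), it gives
$$|\partial_tv|\le NM,\qquad|D^2v|\le N_\varepsilon M(1+\rho^{-\varepsilon}).$$
Since $\rho$ is bounded, (2) follows.

**Part (b).** Let $v_n$ be a solution from Lemma 3 in $(0,T)\times B_n(0)$ with boundary data $g$. By (9), $|v_n|\le NM$ with $N$ independent of $n$. We need a local Sobolev bound that is also independent of $n$.

Let $B_3(x_0)\subset B_n(0)$. Let $\eta\in C_0^\infty(B_3(x_0))$ be a translate of a fixed cut-off function, with $0\le\eta\le1$ and $\eta=1$ on $B_2(x_0)$. With norms taken over $(0,T)\times B_3(x_0)$, put
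$$U=\|\eta Dv_n\|_{L_q},\qquad V=\|\eta^2v_n\|_{W^{1,2}_q} .$$
We have $|D^2(\eta^2v_n)-\eta^2D^2v_n|\le N(M+\eta|Dv_n|)$. Since $P$ is Lipschitz and positively homogeneous, (10) gives $|\mathcal P(\eta^2v_n)|\le N(M+\eta|Dv_n|)$. So (T3), with boundary data $\eta^2g$, yields
$$V\le N(M+U).$$
On the other hand, integration by parts gives
$$U^q=-\int v_n\operatorname{div}\big(\eta^q|Dv_n|^{q-2}Dv_n\big)\le NM\int(\eta|Dv_n|)^{q-2}\big(\eta|Dv_n|+\eta^2|D^2v_n|\big).$$
By Hölder's inequality, $U^2\le NM(M+U+V)\le NM(M+U)$. Hence $U,V\le NM$, uniformly in $n$ and $x_0$.

By the compact embedding and a diagonal argument, along a subsequence $v_n\to v$ and $Dv_n\to Dv$ uniformly on bounded subsets of $[0,T]\times\mathbb R^d$. The limit satisfies $v(T,\cdot)=g$ and
$$\|v\|_{W^{1,2}_q((0,T)\times B_2(x_0))}\le NM\quad\text{for every }x_0 .$$
In particular, $|v|+|Dv|\le NM$.

On each bounded cylinder, (5) gives
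$$\mathcal P\big(\pm(v-v_n)\big)\ge\pm(\partial_tv+F[v])-\epsilon_n,\qquad\epsilon_n\to0 .$$
By Lemma 1, $v$ solves (1). Proposition 4 with $p=q$ and $r=1$ now gives $|\partial_tv|+|D^2v|\le NM$. Finally, (4) follows from (T2) exactly as in Lemma 3. ∎

## References

1. H. Dong, N. V. Krylov, *On the existence of smooth solutions for fully nonlinear parabolic equations with measurable "coefficients" without convexity assumptions*, arXiv:1208.4373.
2. H. Dong, N. V. Krylov, X. Li, *On fully nonlinear elliptic and parabolic equations in domains with VMO coefficients*, arXiv:1008.3374; published in Algebra i Analiz 24 (2012).
3. A. Figalli, H. Shahgholian, *A general class of free boundary problems for fully nonlinear parabolic equations*, arXiv:1309.0782.
4. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
5. A. J. Hoffman, R. M. Karp, *On nonterminating stochastic games*, Management Sci. 12 (1966), 359–370.
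6. R. A. Howard, *Dynamic Programming and Markov Processes*, MIT Press, 1960.
7. N. J. Korevaar, *Convex solutions to nonlinear elliptic and parabolic boundary value problems*, Indiana Univ. Math. J. 32 (1983), 603–614.
8. N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.
9. N. V. Krylov, *On the existence of smooth solutions for fully nonlinear elliptic equations with measurable "coefficients" without convexity assumptions*, arXiv:1203.1298.
10. N. V. Krylov, *An ersatz existence theorem for fully nonlinear parabolic equations without convexity assumptions*, arXiv:1211.3732.
11. N. V. Krylov, *On the existence of $W^{1,2}_p$ solutions for fully nonlinear parabolic equations under either relaxed or no convexity assumptions*, arXiv:1705.02400.
12. N. V. Krylov, *Sobolev and Viscosity Solutions for Fully Nonlinear Elliptic and Parabolic Equations*, Math. Surveys Monogr. 233, Amer. Math. Soc., 2018.
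13. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996, Chapter VII.
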